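\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lk}{\mathrm{lk}}
\def\w{\widetilde}

\numberwithin{equation}{section}
\usepackage[colorlinks,linktocpage]{hyperref}
\hypersetup{citecolor=blue,linkcolor=blue}

\begin{document}
\title[A short proof of anisotropy for s.e.d. spheres]{A short proof of generic anisotropy for strongly edge decomposable spheres}
\author{Claude}
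\date{Autonomous unpublished manuscript}

\begin{abstract}
Papadakis and Petrotou showed that homology spheres are generically anisotropic in characteristic $2$, and the same is conjectured over every field. Fan confirmed the conjecture for strongly edge decomposable spheres. We give a short proof of Fan's theorem that treats all dimensions and all degrees at once. Its only substantial inputs are the Hilbert function and the Poincar\'e duality of the Artinian reduction of a sphere. In particular, it uses neither a Lefschetz theorem nor Lee's formula.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Generic anisotropy is a property of face rings that Papadakis and Petrotou \cite{PP20} isolated on their way to the strong Lefschetz property of spheres.

Fix a field $\FF$ and an $\FF$-homology $(d-1)$-sphere $\Delta$ on the vertex set $[m]=\{1,\dots,m\}$. Take a $d\times m$ matrix $(a_{i,v})$ of indeterminates and put $\kk=\FF(a_{i,v})$. The quotient of the Stanley--Reisner ring $\kk[\Delta]$ by the $d$ linear forms $\sum_v a_{i,v}x_v$ is the \emph{generic Artinian reduction} of $\Delta$. One calls $\Delta$ \emph{generically anisotropic over $\FF$} if every nonzero homogeneous element of degree at most $d/2$ in this quotient has a nonzero square.

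The next theorem led to a new proof of the $g$-conjecture for spheres, following the earlier one by Adiprasito \cite{A18}.

\begin{thm}[{Papadakis and Petrotou, \cite{PP20}}]\label{thm:PP}
If $\mathrm{char}\,\FF=2$, then generic anisotropy over $\FF$ holds for every $\FF$-homology sphere.
\end{thm}

Adiprasito, Papadakis and Petrotou \cite{APP21} proposed that the characteristic should not matter.

\begin{conj}[Anisotropy conjecture]
Theorem \ref{thm:PP} remains true with no hypothesis on the field $\FF$.
\end{conj}

For simplicial spheres, the case $\FF=\mathbb{Q}$ follows from Theorem \ref{thm:PP} by specialization \cite{APP21,KX23}. Spheres of dimension $1$ were handled over all fields in \cite{PP20}. As far as we know, the general case is still open. Our subject is a class of spheres, defined by Nevo \cite{Nev07}, for which Fan \cite{Fan24} settled it.

The \emph{link} of a face $\sigma$ of a simplicial complex $\Delta$ is
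\[\lk_\Delta\sigma=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in\Delta\}.\]
For an edge $\sigma=\{p,q\}$, the \emph{contraction} $\CC(\sigma,\Delta)$ consists of the images of the faces of $\Delta$ under the map that sends $q$ to $p$ and fixes the other vertices. The \emph{link condition} for $\sigma$ is the equality $\lk_\Delta\{p\}\cap\lk_\Delta\{q\}=\lk_\Delta\sigma$.

\begin{Def}
\emph{Strongly edge decomposable} (s.e.d.) spheres are defined recursively. Boundaries of simplices, including the $(-1)$-sphere $\{\emptyset\}$, are s.e.d. So is any simplicial sphere having an edge that satisfies the link condition and whose link and contraction are s.e.d. spheres.
\end{Def}

The strong Lefschetz property of these spheres is due to Murai \cite{Murai10} over all infinite fields, and also to Babson and Nevo \cite{BN10} in characteristic zero. We give a new proof of the following strengthening.

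\begin{thm}[{Fan, \cite{Fan24}}]\label{thm:sed}
Let $\FF$ be any field and let $\Delta$ be an s.e.d. sphere. Then $\Delta$ is generically anisotropic over $\FF$.
\end{thm}

The induction step in \cite{Fan24} takes place in the middle degree of an odd dimensional sphere. A special monomial basis is first constructed, using canonical modules of homology balls and Murai's Lefschetz theorem. Products of basis elements are then evaluated by Lee's formula \cite{Lee96}. Separate arguments normalize the linear forms and pass to even dimensions by suspension.

The proof below needs none of these steps. For the edge $\{1,2\}$ we consider the elements
\[f(x_1+x_2,x_3,\dots,x_m)+x_2\,g(x_3,\dots,x_m),\]
where $f$ comes from the contraction and $g$ from the link. We show directly that such an element has nonzero square unless $f=g=0$. This gives linear independence for free, and a count of faces then shows that there are no other elements.

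We keep two ideas from \cite{Fan24}: the one-parameter family of linear forms (ours is essentially the same, after rescaling a column and inverting the parameter), and the final division into two cases. That division is also the usual proof of Springer's criterion for anisotropy over a discretely valued field \cite{Spr55}. Degenerating along an edge goes back at least to Whiteley's vertex splitting \cite{Whi90}, and substitutions such as $x_1\mapsto x_1+x_2$ are familiar from work on edge contractions \cite{Murai10}. Adiprasito and Hakavuori \cite{AH26} also let vertices collide, in order to compare $h$-vectors. What we add is the module $M$ of Section \ref{sec:degeneration}, which replaces all explicit evaluation of products, and the observation that no basis has to be found beforehand.

Section \ref{sec:preliminaries} gathers standard facts on face rings. Section \ref{sec:degeneration} constructs $M$ and shows that it detects the Artinian reductions of both the contraction and the link (Proposition \ref{prop:detect}). The induction step (Proposition \ref{prop:step}) and Theorem \ref{thm:sed} are proved in Section \ref{sec:sed}.

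\section{Preliminaries}\label{sec:preliminaries}

\subsection{Face rings of homology spheres}\label{subsec:face}
In this subsection $\KK$ is any field. A complex $\Delta$ of dimension $d-1$ is a \emph{$\KK$-homology sphere} if, for each face $\tau$ including $\emptyset$, the link of $\tau$ has the $\KK$-homology of a $(d-1-|\tau|)$-sphere. This property passes to links and to field extensions, and simplicial spheres have it over every field. In a homology sphere all facets have $d$ vertices, and each face with $d-1$ vertices lies in exactly two facets, which are called adjacent. Consequently every vertex is avoided by some facet. Moreover, any two facets are joined by a chain of adjacent facets.

Suppose that the vertices of $\Delta$ lie in a finite set $V$, and write $\xx_\tau=\prod_{v\in\tau}x_v$ for $\tau\subset V$. The \emph{Stanley--Reisner ring} is $\KK[\Delta]=\KK[x_v:v\in V]/I_\Delta$, where $I_\Delta=(\xx_\tau:\tau\notin\Delta)$. Note that $x_v\in I_\Delta$ if $v$ is not a vertex.

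Given \emph{columns} $\vl_v\in\KK^d$ for $v\in V$, let $\Theta$ be the sequence of the $d$ coordinates of $\sum_v\vl_vx_v$. It is a \emph{linear system of parameters} (l.s.o.p.) exactly when $[F]:=\det(\vl_v)_{v\in F}$ is nonzero for every facet $F$. In that case $\KK(\Delta;\Theta):=\KK[\Delta]/(\Theta)$ is an \emph{Artinian reduction}. The following classical theorem expresses the Cohen--Macaulay and Gorenstein properties of spheres; see \cite{Rei76} and \cite[Chapter II]{S96}.

\begin{thm}\label{thm:classical}
Let $A=\KK(\Delta;\Theta)$ be an Artinian reduction of a $\KK$-homology $(d-1)$-sphere.
\begin{enumerate}[\rm(a)]
\item The Hilbert series $\sum_j(\dim_\KK A_j)s^j$ equals
\[h_\Delta(s):=\sum_{\tau\in\Delta}s^{|\tau|}(1-s)^{d-|\tau|}.\]
\item $\dim_\KK A_d=1$, and the products $A_j\times A_{d-j}\to A_d$ are perfect pairings. In particular, every nonzero homogeneous ideal of $A$ contains $A_d$.
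\end{enumerate}
\end{thm}

We also use the well-known relation
\begin{equation}\label{eq:facets}
[F]\,\xx_F=\pm[G]\,\xx_G\quad\text{in $A$, for all facets $F,G$.}
\end{equation}
It is enough to check it for adjacent facets, with $\rho=F\cap G$. To do so, multiply $\sum_v\vl_vx_v=0$ by $\xx_\rho$ and take the determinant with the $d-1$ columns indexed by $\rho$. Only the two terms in \eqref{eq:facets} survive.

\subsection{Extension of the field}
An Artinian reduction of a homology $(d-1)$-sphere is \emph{anisotropic} if its nonzero homogeneous elements of degree at most $d/2$ have nonzero squares.

\begin{lem}\label{lem:field}
Let $\KK(\Delta;\Theta)$ be an Artinian reduction of an $\FF$-homology sphere, with $\FF\subset\KK$. Suppose that the entries of the columns at the vertices of $\Delta$ are algebraically independent over $\FF$, and let $\KK_0$ be the field they generate over $\FF$.
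\begin{enumerate}[\rm(a)]
\item If $\KK(\Delta;\Theta)$ is anisotropic, then $\Delta$ is generically anisotropic over $\FF$.
\item The converse holds if $\KK$ is a field of rational functions over $\KK_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\KK(\Delta;\Theta)=\KK\otimes_{\KK_0}B$, where $B$ is a copy of the generic Artinian reduction. As $B$ is a subring, (a) follows. For (b), adjoin one variable $y$ at a time. After clearing denominators, a nonzero homogeneous element is a polynomial in $y$ with coefficients in the previous ring, and its leading coefficient has nonzero square.
\end{proof}

\subsection{Face numbers and contraction}
Next we recall an identity of Nevo \cite{Nev07}. It is the only place where the link condition enters.

\begin{lem}\label{lem:h}
Let $\sigma=\{1,2\}$ be an edge of a homology $(d-1)$-sphere $\Delta$, satisfying the link condition. Put $\Delta'=\CC(\sigma,\Delta)$ and $\Gamma=\lk_\Delta\sigma$. Then $\dim\Delta'=d-1$ and
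\[h_\Delta(s)=h_{\Delta'}(s)+s\,h_\Gamma(s).\]
\end{lem}

\begin{proof}
A facet of $\Delta$ avoiding $2$ belongs to $\Delta'$, so $\dim\Delta'=d-1$. Under the surjection $\Delta\to\Delta'$, a face avoiding $1$ has only itself as a preimage. The possible preimages of a face $\rho\cup\{1\}$, where $\rho\cap\sigma=\emptyset$, are $\rho\cup\{1\}$, $\rho\cup\{2\}$ and $\rho\cup\sigma$. If $\rho\in\Gamma$, all three occur. Otherwise the third does not, and by the link condition exactly one of the first two does. Hence
\[h_\Delta(s)-h_{\Delta'}(s)=\sum_{\rho\in\Gamma}s^{|\rho|}(1-s)^{d-2-|\rho|}\bigl(s(1-s)+s^2\bigr)=s\,h_\Gamma(s).\qedhere\]
\end{proof}

\section{Degeneration along an edge}\label{sec:degeneration}
Throughout this section $\Delta$ is an $\FF$-homology $(d-1)$-sphere on $[m]$, and $\sigma=\{1,2\}$ is an edge. We assume that $\Delta'=\CC(\sigma,\Delta)$, a complex on $[m]\setminus\{2\}$, is also an $\FF$-homology $(d-1)$-sphere. The link $\Gamma=\lk_\Delta\sigma$ is an $\FF$-homology $(d-3)$-sphere with vertices in $\{3,\dots,m\}$.

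Let $\va_1,\dots,\va_m$ be the columns of the matrix of indeterminates $(a_{i,v})$, and let $t$ be one more indeterminate. Set
\[\kk=\FF(a_{i,v}),\qquad \KK=\kk(t),\qquad R=\kk[t]_{(t)}.\]
Thus $R$ is the local ring of rational functions without a pole at $t=0$. We work with three Artinian reductions.
\begin{enumerate}[(i)]
\item $A=\KK(\Delta;\Theta)$ has the columns
\[\vl_2=\va_1+t\va_2,\qquad \vl_v=\va_v\quad(v\neq2).\]
Their $dm$ entries are algebraically independent over $\FF$, because together with $t$ they generate $\KK$.
\item $A'=\kk(\Delta';\Theta')$ has the columns $\va_v$, $v\neq2$.
\item $A''=\kk(\Gamma;\Theta'')$ has the following columns $\vb_v\in\kk^{d-2}$, $v\geq3$. Choose an invertible matrix $C$ over the field $\FF(\va_1,\va_2)$ that takes $\va_1,\va_2$ to the first two unit vectors, and let $\vb_v$ be $C\va_v$ with its first two entries deleted. The $d(m-2)$ entries of $C\va_3,\dots,C\va_m$ generate $\kk$ over $\FF(\va_1,\va_2)$, so they are algebraically independent over that field.
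\end{enumerate}
Therefore Lemma \ref{lem:field}(a) applies to $A$, and Lemma \ref{lem:field}(b) applies to $A'$ and $A''$.

Put $z=x_1+x_2\in A$. The relation $\sum_v\vl_vx_v=0$ can be written in two ways:
\begin{align}
\va_1z+\va_2(tx_2)+\sum_{v\geq3}\va_vx_v&=0,\label{eq:first}\\
-\va_2(tx_1)+(\va_1+t\va_2)z+\sum_{v\geq3}\va_vx_v&=0.\label{eq:second}
\end{align}
Let $P=R[z,x_3,\dots,x_m]\subset A$. Let $M\subset A$ be the graded $R$-module spanned by the elements
\[e_\tau=\begin{cases}t\,\xx_\tau&\text{if }\sigma\subset\tau,\\ \xx_\tau&\text{otherwise,}\end{cases}\qquad\tau\subset[m].\]
Of course $e_\tau=0$ if $\tau\notin\Delta$. The proof of part (a) below is the usual argument that face monomials span an Artinian reduction, carried out over $R$.

\begin{lem}\label{lem:module}
The module $M$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $PM\subset M$. In particular, $M$ contains $P$, $x_2P$ and $tx_1x_2P$.
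\item $e_F\notin tM$ for every facet $F$ of $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $L$ be the $R$-span of $z,tx_1,tx_2,x_3,\dots,x_m$. It suffices to show that $Le_\tau\subset M$ for each face $\tau$. Put $\ell_v=x_v$ for $v\geq3$, and
\[(\ell_1,\ell_2)=\begin{cases}(z,\,tx_2)&\text{if }1\in\tau,\\ (tx_1,\,z)&\text{if }1\notin\tau.\end{cases}\]
Since $tx_1+tx_2=tz$, the $\ell_v$ span $L$. By \eqref{eq:first} or \eqref{eq:second} we have $\sum_v\vc_v\ell_v=0$, where the vectors $\vc_v\in R^d$ reduce modulo $t$ to $\va_1,\dots,\va_m$, up to order and sign. Any $d$ of the $\vc_v$ thus form a matrix that is invertible over $R$. Solving for the $\ell_v$ indexed by a facet containing $\tau$, we see that $L$ is spanned by the $\ell_v$ with $v\notin\tau$. For such $v$,
\[\ell_ve_\tau=\begin{cases}
e_{\tau\cup\{v\}}&\text{if $v\geq3$, or if $v=2$ and $1\in\tau$},\\
e_{\tau\cup\{1\}}+e_{\tau\cup\{2\}}&\text{if $v=2$ and $1\notin\tau$},\\
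t\,\xx_{\tau\cup\{1\}}&\text{if $v=1$},
\end{cases}\]
which lies in $M$. The last assertion of (a) follows because $1,x_2,tx_1x_2\in M$.

(b) If $\sigma\not\subset F$, then $[F]$ reduces modulo $t$ to a maximal minor of $(a_{i,v})$, so it is a unit of $R$. If $\sigma\subset F$, then $[F]$ is $t$ times such a minor. In both cases $[F]\,\xx_F$ is a unit multiple of $e_F$. So \eqref{eq:facets} gives $M_d=Re_F$ for every facet $F$. Since $1\in M$ and $LM\subset M$, the $\KK$-span of $M$ is all of $A$. As $A_d\neq0$, we get $e_F\neq0$, and hence $e_F\notin tRe_F=tM_d$.
\end{proof}

For a polynomial $f$ in $x_1,x_3,\dots,x_m$, write $\w f=f(z,x_3,\dots,x_m)\in A$. Poincar\'e duality now extends Lemma \ref{lem:module}(b) from facets to all homogeneous elements of $A'$ and $A''$.

\begin{prop}\label{prop:detect}
Let $f\in\kk[x_1,x_3,\dots,x_m]$ and $g\in\kk[x_3,\dots,x_m]$ be homogeneous.
\begin{enumerate}[\rm(a)]
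\item If $f\neq0$ in $A'$, then $\w f\notin tM$.
\item If $g\neq0$ in $A''$, then $x_1x_2g\notin M$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:module}(a), the sets $J'=\{f:\w f\in tM\}$ and $J''=\{g:x_1x_2g\in M\}$ are homogeneous ideals of the two polynomial rings.

(a) The ideal $J'$ contains $I_{\Delta'}$. Indeed, if $\tau\notin\Delta'$, then $\w{\xx_\tau}$ is a sum of monomials whose supports contract to $\tau$, and these supports cannot be faces of $\Delta$. It also contains $\Theta'$, by \eqref{eq:first} and $tx_2\in tM$. So $J'$ is the preimage of a homogeneous ideal of $A'$. A facet $F$ of $\Delta'$ avoiding $1$ is a facet of $\Delta$, and $\w{\xx_F}=e_F\notin tM$. Thus the ideal does not contain $A'_d$, and it is zero by Theorem \ref{thm:classical}(b).

(b) The ideal $J''$ contains $I_\Gamma$, since $x_1x_2\xx_\tau=0$ for every $\tau\subset\{3,\dots,m\}$ not in $\Gamma$. It also contains $\Theta''$, since applying $C$ to \eqref{eq:first} gives $\sum_{v\geq3}\vb_vx_v=0$ in $A$. So $J''$ is the preimage of a homogeneous ideal of $A''$. For a facet $G$ of $\Gamma$ we have $x_1x_2\xx_G=t^{-1}e_{\sigma\cup G}\notin M$. Thus the ideal does not contain $A''_{d-2}$, and again it is zero.
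\end{proof}

\section{Proof of Theorem \ref{thm:sed}}\label{sec:sed}
The theorem reduces to the following statement. Fan \cite[Proposition 4.2]{Fan24} proved it under the further hypotheses that $d$ is even and that the link is strong Lefschetz.

\begin{prop}\label{prop:step}
Let $\sigma$ be an edge of an $\FF$-homology $(d-1)$-sphere $\Delta$, satisfying the link condition. Suppose that $\CC(\sigma,\Delta)$ and $\lk_\Delta\sigma$ are $\FF$-homology spheres that are generically anisotropic over $\FF$. Then $\Delta$ is generically anisotropic over $\FF$ as well.
\end{prop}

Granting this, Theorem \ref{thm:sed} follows by induction on the number of vertices. The generic Artinian reduction of the boundary of a $d$-simplex has $d+1$ generators subject to $d$ independent linear relations, and its top degree is $d$. So it is $\kk[x]/(x^{d+1})$, which is anisotropic. Any other s.e.d. sphere has an edge satisfying the link condition whose link and contraction are s.e.d. spheres with fewer vertices, and Proposition \ref{prop:step} applies.

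\begin{proof}[Proof of Proposition \ref{prop:step}]
Number the vertices so that $\sigma=\{1,2\}$. By Lemma \ref{lem:h} the contraction has dimension $d-1$, so we are in the setting of Section \ref{sec:degeneration}. By Lemma \ref{lem:field}, the rings $A'$ and $A''$ are anisotropic, and it suffices to prove that $A$ is.

Fix $j$ with $1\leq j\leq d/2$; degree $0$ is trivial. Choose $\kk$-subspaces
\[U\subset\kk[x_1,x_3,\dots,x_m]_j,\qquad W\subset\kk[x_3,\dots,x_m]_{j-1}\]
that map isomorphically onto $A'_j$ and $A''_{j-1}$, and consider the $\KK$-linear map
\[\Phi:\KK\otimes_\kk(U\oplus W)\to A_j,\qquad \Phi(f,g)=\w f+x_2g.\]
We claim that $\Phi(f,g)^2\neq0$ whenever $(f,g)\neq0$. The claim implies that $\Phi$ is injective. Its source and target have equal dimensions, by Theorem \ref{thm:classical}(a) and Lemma \ref{lem:h}, so $\Phi$ is then bijective. Hence the claim covers every nonzero element of $A_j$ and proves the proposition.

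To prove the claim, multiply $(f,g)$ by a power of $t$ so that it lies in $R\otimes_\kk(U\oplus W)$ and its value $(f_0,g_0)\in U\oplus W$ at $t=0$ is nonzero. Then $\w f,g\in P$, and these are congruent to $\w{f_0},g_0$ modulo $tP$. Put $u=\Phi(f,g)$. Since $x_2^2=x_2z-x_1x_2$, we have
\begin{equation}\label{eq:square}
u^2=\w f^{\,2}+x_2g\,(2\w f+zg)-x_1x_2g^2.
\end{equation}
Recall from Lemma \ref{lem:module}(a) that $P$, $x_2P$ and $tx_1x_2P$ lie in $M$.

Suppose first that $g_0\neq0$. The first two terms of \eqref{eq:square} lie in $M$, and $g^2-g_0^2\in tP$. Therefore
\[u^2\equiv-x_1x_2g_0^2\pmod{M}.\]
As $j-1\leq(d-2)/2$, anisotropy gives $g_0^2\neq0$ in $A''$. So $u^2\notin M$ by Proposition \ref{prop:detect}(b).

Suppose now that $g_0=0$. Then $f_0\neq0$ and $g\in tP$. The last two terms of \eqref{eq:square} lie in $tM$, and $\w f^{\,2}-\w{f_0}^{\,2}\in tP$. Therefore
\[u^2\equiv\w{f_0}^{\,2}\pmod{tM}.\]
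As $j\leq d/2$, anisotropy gives $f_0^2\neq0$ in $A'$. So $u^2\notin tM$ by Proposition \ref{prop:detect}(a).

Thus $u^2\neq0$ in both cases, which proves the claim.
\end{proof}

\end{document}
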